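# A Lower Bound for Generic Search with Undelimited Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillerström, Lindley and Longley showed that delimited control makes some programs asymptotically faster. Counting the solutions of a predicate on $n$ bits takes $O(2^n)$ steps with effect handlers, but $\Omega(n2^n)$ steps in PCF, even with one-shot handlers. Neither bound covers $\mathsf{callcc}$, the operator of classical logic, whose continuations are reusable but undelimited. This paper settles that case. Generic counting and search need $n2^n$ steps in PCF with $\mathsf{callcc}$, even when exceptions and first-order references are added.

More precisely, we show that a program which never writes a continuation to the store must evaluate the predicate from the start for each leaf that it inspects. This determines which combinations of $\mathsf{callcc}$, exceptions and references achieve the speedup. It also yields a problem on which delimited control is exponentially faster than $\mathsf{callcc}$. Conversely, $\mathsf{callcc}$ alone gives a quadratic speedup over exceptions and arbitrary references once queries may be answered with functions.

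## 1. Introduction

Programming constructs are often compared by what they can express. A finer comparison asks whether a construct reduces the *asymptotic cost* of a task that can be performed without it. For control operators the question is trivial on first-order inputs, since a translation to continuation-passing style removes them with constant overhead. It becomes interesting when the input is a function, which a program may call but cannot translate. We study this question for *undelimited* control, after recalling what is known in the delimited case.

**Generic Counting.** A *point* is a function $q:\mathsf{Nat}\to\mathsf{Bool}$, and a *predicate* is a function of type
$$\mathsf{Pred}=(\mathsf{Nat}\to\mathsf{Bool})\to\mathsf{Bool}.$$
A predicate is *$n$-standard* if it always asks for each of $q\,0,\dots,q\,(n-1)$ exactly once. Generic counting asks how many of the $2^n$ points satisfy a given $n$-standard predicate. Generic search asks whether any does. Testing the points one by one causes $n2^n$ queries, although the decision tree of the predicate has only $2^n-1$ inner nodes.

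**Delimited Control.** The repetition can be avoided by answering each query twice:
$$K_{\mathsf D}\;=\;\lambda P.\,\mathsf{reset}\,\big(\mathsf{if}\;P\,(\lambda i.\,\mathsf{shift}\,(\lambda k.\,k\,\mathsf{tt}+k\,\mathsf{ff}))\;\mathsf{then}\;1\;\mathsf{else}\;0\big).\tag{1.1}$$
Hillerström, Lindley and Longley [HLL20] analysed this algorithm, written with effect handlers. They proved that it takes $O(2^n)$ steps when the predicate does constant work between queries, and that every PCF program takes $\Omega(n2^n)$. Later they extended the lower bound to *affine* handlers, which resume each continuation at most once [HLL24]. The speedup is thus attributed to the reuse of continuations.

**Undelimited Control.** Continuations captured by $\mathsf{callcc}$ can also be reused, so these lower bounds do not apply to it. Together with a reference cell, $\mathsf{callcc}$ even implements $\mathsf{shift}$ and $\mathsf{reset}$ [Fil94]. One may therefore expect $\mathsf{callcc}$ to give the same speedup, perhaps with some numerical state for bookkeeping. We show that it does not.

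**Towards a Lower Bound.** Two difficulties arise.

- *Copied frames.* A program may capture a suspended evaluation of the predicate, copy it, and pass it to code outside the predicate. We keep track of the copies in a refined calculus, in which the predicate is an oracle and each call carries a label.
- *Non-linear use.* Continuations really can be resumed many times, so no argument about linear use of the program's variables is available. Instead we show that *answering a query destroys every other copy of the suspended call*. At that moment the program consists of the context and argument of the call, which are older than any copy, and a Boolean, which cannot contain one.

The second argument could fail in two ways: a copy might survive in the store, or inside the answer. We show that each of these leads to a real speedup.

**Contributions.** Our results are the following.

1. Generic counting and search take at least $n2^n$ steps in PCF with $\mathsf{callcc}$, exceptions and first-order references. This follows from a bound for each individual predicate (Theorem 5.2, Corollary 5.3).
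2. Among the combinations of $\mathsf{callcc}$, exceptions and references, counting is possible in $O(2^n)$ steps exactly when $\mathsf{callcc}$ and higher-order references are both present (Corollary 5.4).
3. There is a problem, solvable in PCF, which takes $O(m)$ steps with delimited control and at least $2^m$ steps with $\mathsf{callcc}$ (Theorem 6.2).
4. There is a problem, solvable in PCF, which takes $O(n)$ steps with $\mathsf{callcc}$ and at least $n^2$ steps with exceptions and arbitrary references (Theorem 6.3).

**Structure of the paper.** Section 2 fixes notation for decision trees. Sections 3 and 4 introduce the languages and the oracle calculus. Section 5 proves the lower bound, and Section 6 the two separations. Section 7 discusses related work. The longer verifications are given in the Appendix.

## 2. Preliminaries on Decision Trees

We let $s,t$ range over finite words over $\{\mathsf{tt},\mathsf{ff}\}$. We write $\varepsilon$ for the empty word, $|s|$ for the length of $s$, and $t\sqsubseteq s$ if $t$ is a prefix of $s$.

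A **decision tree** $T$ is a finite, non-empty, prefix-closed set of words in which each node has both of its successors or neither. Each inner node $s$ carries a **query** $i_s\in\mathbb N$, and each leaf $s$ carries a Boolean **verdict** $b_s$. We write $|T|$ for the number of nodes and $\#T$ for the number of leaves with verdict $\mathsf{tt}$. The tree is **$n$-standard** if the queries along every branch are a permutation of $0,\dots,n-1$. In that case $\#T$ is the number of satisfying points.

For a leaf $s$, the tree $T^s$ is obtained from $T$ by negating $b_s$. A **problem** is a partial function $\Pi$ from decision trees to $\mathbb N$. A leaf $s$ of $T$ is **critical** for $\Pi$ if $\Pi(T)$ and $\Pi(T^s)$ are both defined and differ.

## 3. PCF with Control and State

### 3.1. Terms and Reduction

Types and values are given by
$$
\begin{aligned}
A&::=\mathsf{Unit}\mid\mathsf{Nat}\mid A\times A\mid A+A\mid A\to A\mid\mathsf{Cont}\,A\mid\mathsf{Ref}\,A\\
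V&::=x\mid()\mid n\mid(V,V)\mid\mathsf{inl}\,V\mid\mathsf{inr}\,V\mid\mathsf{rec}\,f\,x.M\mid\langle E\rangle\mid\ell
\end{aligned}
$$
Here $\ell$ is a location and $\langle E\rangle$ is a **reified continuation**, made from a closed evaluation context $E$ of result type $\mathsf{Nat}$. A **source term** contains neither. We put $\mathsf{Bool}=\mathsf{Unit}+\mathsf{Unit}$, and use $\lambda$, $\mathsf{let}$, $\mathsf{if}$ and sequencing as abbreviations. A **data type** is a type in which neither $\to$ nor $\mathsf{Cont}$ occurs.

The **pure** terms are those of call-by-value PCF with products and sums. They may use primitive operations on tuples of numbers, returning numbers or Booleans. Our lower bounds hold for any choice of primitives. The other term formers are those appearing in the rules below, together with $\mathsf{ref}\,M$, $!M$ and $M:=N$.

An **evaluation context** is a list of **frames**, such as $\Box\,M$, $V\,\Box$, $\mathsf{try}\;\Box\;\mathsf{with}\;x\Rightarrow N$ and $\mathsf{reset}\,\Box$. The frames are the usual ones for left-to-right evaluation. Reduction acts on a closed term and a store. Pure redexes and references have their standard rules, and the control rules are:
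$$
\begin{array}{rcll}
E[\mathsf{callcc}\,V]&\to&E[V\,\langle E\rangle]\\
E[\mathsf{throw}\,\langle E'\rangle\,V]&\to&E'[V]\\
E[\mathsf{try}\;V\;\mathsf{with}\;x\Rightarrow N]&\to&E[V]\\
E[\mathsf{try}\;E'[\mathsf{raise}\,V]\;\mathsf{with}\;x\Rightarrow N]&\to&E[N\{V/x\}]&\text{no }\mathsf{try}\text{ frame in }E'\\
E[\mathsf{reset}\,V]&\to&E[V]\\
E[\mathsf{reset}\,E'[\mathsf{shift}\,V]]&\to&E[\mathsf{reset}\,(V\,(\lambda x.\,\mathsf{reset}\,E'[x]))]&\text{no }\mathsf{reset}\text{ frame in }E'
\end{array}
$$
Exceptions carry values of an arbitrary fixed type, which need not be a data type. We use $\mathsf{reset}$ at type $\mathsf{Nat}$ only.

We consider the following languages.

| Language | Additions to PCF |
|---|---|
| $\mathsf C_0$ | $\mathsf{callcc}$ and $\mathsf{throw}$ |
| $\mathsf C$ | $\mathsf{callcc}$, $\mathsf{throw}$, exceptions, references to data types |
| $\mathsf S$ | exceptions, references to all types |
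| $\mathsf{CS}$ | $\mathsf{callcc}$, $\mathsf{throw}$, exceptions, references to all types |
| $\mathsf D$ | $\mathsf{shift}$ and $\mathsf{reset}$ |

Reified continuations belong only to the languages with $\mathsf{callcc}$. We use three standard facts about $\mathsf{CS}$ [HDM93, WF94]. Reduction is deterministic, and it preserves types. A closed well-typed term that cannot reduce is a value or an uncaught exception.

The cost of a run is its number of steps. In particular, capturing or restoring a continuation costs one step. Our lower bounds therefore hold for every machine that spends at least one transition per reduction step.

We will also need to evaluate terms that already contain reified continuations. For this we add a frame $\mathsf{halt}\,\Box$ from $\mathsf{Nat}$ to $\mathsf{Nat}$, with no reduction rule. Let $N:\mathsf{Nat}$ be closed and contain no locations and no $\mathsf{halt}$. We say that $N$ **returns** the numeral $v$ in $t$ steps if $\mathsf{halt}\,N\to^t\mathsf{halt}\,v$, starting from the empty store. For source terms this is ordinary evaluation.

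### 3.2. Predicates and Their Costs

The following definition adapts the timed decision trees of [HLL20].

**Definition 3.1.** A closed value $P:\mathsf{Pred}$, without locations or $\mathsf{halt}$, **realises** $T$ with **costs** $(c_s)_{s\in T}$ if there are terms $M_s$ for all nodes and evaluation contexts $F_s$ for all inner nodes such that:

1. Their only free variable is $q$, and $F_s$ has no $\mathsf{try}$, $\mathsf{reset}$ or $\mathsf{halt}$ frame.
2. $M_\varepsilon=P\,q$ and $M_{sb}=F_s[b]$.
3. For every closed $E$, every closed value $V$ and every store, of suitable types, the following reduction holds and leaves the store unchanged:
$$
E[M_s\{V/q\}]\;\to^{c_s}\;
\begin{cases}
E[F_s\{V/q\}[V\,i_s]]&\text{if $s$ is an inner node,}\\
E[b_s]&\text{if $s$ is a leaf.}
\end{cases}
$$

The **replay cost** of a leaf $s$ is $R(s)=|s|+\sum_{t\sqsubseteq s}c_t$.

For pure $P$, these data are found by reducing $M_s$, with $q$ treated as a value, until it becomes a Boolean or takes the form $F_s[q\,i_s]$. Condition (3) holds because pure steps are stable under substitution of values and under evaluation contexts. Thus every pure $n$-standard predicate realises an $n$-standard tree.

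Conversely, every tree $T$ is realised, with all costs equal to $1$, by the pure predicate $P_T=\lambda q.B_\varepsilon$. Here $B_s=b_s$ at a leaf, and otherwise
$$B_s=\mathsf{if}\;q\,i_s\;\mathsf{then}\;B_{s\mathsf{tt}}\;\mathsf{else}\;B_{s\mathsf{ff}}.$$

**Definition 3.2.** A **solver** is a closed value $K:\mathsf{Pred}\to\mathsf{Nat}$ without locations or $\mathsf{halt}$. It **solves** $\Pi$ if $K\,P_T$ returns $\Pi(T)$ whenever $\Pi(T)$ is defined.

Correctness is required only on the predicates $P_T$, and a solver for $n$-standard trees may depend arbitrarily on $n$. Both choices strengthen the lower bounds.

### 3.3. Two Fast Solvers

The solver $K_{\mathsf D}$ was given in (1.1). Its counterpart in $\mathsf{CS}$ follows Filinski's encoding [Fil94]:
$$
\begin{aligned}
K_{\mathsf{CS}}&=\lambda P.\,\mathsf{callcc}\,\big(\lambda o.\;\mathsf{let}\;r=\mathsf{ref}\,(\lambda v.\,\mathsf{throw}\,o\,v)\;\mathsf{in}\\
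&\qquad\qquad\qquad\quad\;\;\mathsf{let}\;b=P\,W\;\mathsf{in}\;(!r)\,(\mathsf{if}\;b\;\mathsf{then}\;1\;\mathsf{else}\;0)\big),\\
W&=\lambda i.\,\mathsf{callcc}\,\big(\lambda k.\;\mathsf{let}\;u={!r}\;\mathsf{in}\\
&\qquad\qquad\qquad\quad r:=\big(\lambda v.\;r:=(\lambda w.\,u\,(v+w));\ \mathsf{throw}\,k\,\mathsf{ff}\big);\ \mathsf{tt}\big).
\end{aligned}
$$
The next statement is essentially the upper bound of [HLL20]. We include it for comparison.

**Proposition 3.3.** *Let $P$ realise $T$ with costs $(c_s)$, and let $K$ be $K_{\mathsf D}$ or $K_{\mathsf{CS}}$. For every $E$, the term $E[K\,P]$ reduces to $E[\#T]$ in $\sum_{s\in T}c_s+O(|T|)$ steps. The number of steps does not depend on $E$.*

*Proof.* By induction on subtrees; see Appendix A. ∎

## 4. The Oracle Calculus

To separate the work of a solver from that of its input, we replace the input by a constant.

### 4.1. Terms and Visits

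Fix a tree $T$. The **oracle calculus** extends $\mathsf{CS}$ with a value $\mathsf p:\mathsf{Pred}$ and with terms $\mathsf{wait}^a_s(V,M):\mathsf{Bool}$. Here $a$ is a **label**, $s$ is an inner node, $V$ is a closed value of type $\mathsf{Nat}\to\mathsf{Bool}$, and $M:\mathsf{Bool}$. We add $\mathsf{wait}^a_s(V,\Box)$ to the frames. It represents the call $a$, made on the point $V$, waiting at node $s$ for an answer. Put
$$
\mathsf{enter}^a_s(V)=
\begin{cases}
\mathsf{wait}^a_s(V,\;V\,i_s)&\text{if $s$ is an inner node,}\\
b_s&\text{if $s$ is a leaf.}
\end{cases}
$$
There are two new rules:
$$
\begin{array}{lrcll}
(\text{call})&E[\mathsf p\,V]&\to&E[\mathsf{enter}^a_\varepsilon(V)]&a\text{ not used earlier in the run}\\
(\text{answer})&E[\mathsf{wait}^a_s(V,b)]&\to&E[\mathsf{enter}^a_{sb}(V)]
\end{array}
$$
These steps are **visits** by $a$, to $\varepsilon$ and to $sb$ respectively. All other steps are **internal**. The new frames are captured, restored and discarded like any others. Determinism, type preservation and progress carry over, since the new rules preserve types and a closed value of type $\mathsf{Bool}$ is $\mathsf{tt}$ or $\mathsf{ff}$.

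The **oracle run** of a solver $K$ on $T$ is the run from $\mathsf{halt}\,(K\,\mathsf p)$ and the empty store.

### 4.2. Correspondence with Actual Runs

**Lemma 4.1.** *Let $K$ be a solver in $\mathsf{CS}$, and let $P$ realise $T$ with costs $(c_s)$. Then $K\,P$ returns $v$ if and only if the oracle run of $K$ on $T$ ends in $\mathsf{halt}\,v$. In that case the number of steps of $K\,P$ is the number of internal steps of the oracle run, plus $c_s$ for each visit to a node $s$.*

*Proof.* Replace $\mathsf p$ by $P$, and each waiting frame by the corresponding context $F_s$. Appendix A gives the details. ∎

**Lemma 4.2.** *If the oracle run of $K$ on $T$ never visits the leaf $s$, then it is also the oracle run of $K$ on $T^s$.*

*Proof.* The rules for $T$ and $T^s$ differ only on visits to $s$. ∎

## 5. The Lower Bound

The oracle calculus allows a waiting frame to be copied. In $\mathsf C$, however, at most one of the copies is ever answered.

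**Lemma 5.1 (Single Path).** *Let $K$ be a solver in $\mathsf C$ or in $\mathsf S$. In the oracle run of $K$ on $T$, the successive nodes visited by any one label form a path $\varepsilon,\;b_1,\;b_1b_2,\;\dots$ from the root. In particular, each label visits at most one leaf.*

*Proof.* We maintain the following invariant. Whenever the current context or a reified one has the form $E_1[\mathsf{wait}^a_s(V,E_2)]$, the label $a$ occurs neither in $E_1$ nor in $V$, and $s$ is the node last visited by $a$. The invariant is verified in Appendix B. ∎

We can now prove the main result. The idea of changing an unvisited leaf is taken from [HLL20].

**Theorem 5.2.** *Let $K$ be a solver in $\mathsf C$ or in $\mathsf S$ that solves $\Pi$. Let $P$ realise a tree $T$ on which $\Pi$ is defined. Then $K\,P$ returns $\Pi(T)$, and it takes at least*
$$\sum_{s\text{ critical}}R(s)$$
*steps to do so.*

*Proof.* By Lemma 4.1 for $P_T$, the oracle run on $T$ ends in $\mathsf{halt}\,\Pi(T)$. By the same lemma for $P$, the term $K\,P$ returns $\Pi(T)$.

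Let $s$ be critical. If $s$ were not visited, Lemmas 4.2 and 4.1 would show that $K\,P_{T^s}$ returns $\Pi(T)\neq\Pi(T^s)$. Hence some label $a_s$ visits $s$. By Lemma 5.1 the labels $a_s$ are pairwise distinct, and $a_s$ visits every prefix of $s$.

By Lemma 4.1, the visits by $a_s$ contribute $\sum_{t\sqsubseteq s}c_t$ steps to the run of $K\,P$. Exactly $|s|$ of them are visits to inner nodes $t$. Each of these is followed at once by an internal step contracting $V\,i_t$, because a closed value of type $\mathsf{Nat}\to\mathsf{Bool}$ is an abstraction. So $a_s$ accounts for $R(s)$ steps, and no step is counted for two labels. ∎

**Corollary 5.3.** *In $\mathsf C$:*

1. *A solver that computes $\#T$ on all $n$-standard trees takes at least $n2^n$ steps on every $n$-standard predicate.*
2. *A solver that decides whether $\#T>0$ on all $n$-standard trees takes at least $n2^n$ steps on every unsatisfiable $n$-standard predicate.*

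*Proof.* In both cases all $2^n$ leaves are critical, and each has replay cost at least $n$. ∎

The bound is tight. Given a primitive $\mathsf{bit}(j,i)$ for the $i$-th binary digit of $j$, a pure loop can test the points $\lambda i.\,\mathsf{bit}(j,i)$ for $j<2^n$. For $n\geq1$ this takes $O(\sum_sR(s))$ steps on every $n$-standard predicate, the sum ranging over all leaves.

**Corollary 5.4.** *Extend PCF with any selection of the following: $\mathsf{callcc}$ and $\mathsf{throw}$; exceptions; references to data types; references to all types. Counting on the predicates $P_T$, for $n$-standard $T$, is possible in $O(2^n)$ steps if and only if the first and the last are both selected.*

*Proof.* If both are selected, use $K_{\mathsf{CS}}$. Otherwise the language is contained in $\mathsf C$ or in $\mathsf S$, and Theorem 5.2 gives the bound $n2^n$. ∎

**Example 5.5.** On unbalanced trees the gap is quadratic. Let $T$ query $0,1,\dots,n-1$ in order and stop at the first answer $\mathsf{tt}$, with every verdict equal to $\mathsf{ff}$. Consider the problem of deciding $\#T>0$ on trees without repeated queries. All $n+1$ leaves are critical, so a solver in $\mathsf C$ takes at least $n(n+3)/2$ steps on $P_T$. With $K_{\mathsf D}$, $O(n)$ steps suffice.

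## 6. Separation Results

### 6.1. An Exponential Gap

When a predicate itself uses the solver, replay costs multiply. To exploit this we need to move computations between contexts.

**Lemma 6.1 (Relocation).** *Let $N:\mathsf{Nat}$ be a closed term of $\mathsf C_0$ without $\mathsf{halt}$.*

1. *Replacing the frame $\mathsf{halt}\,\Box$ everywhere by a closed context $E$ maps the run from $\mathsf{halt}\,N$, step by step, to a reduction sequence from $E[N]$. In particular, if $N$ returns $v$ in $t$ steps, then $E[N]\to^tE[v]$.*
2. *If $F$ is an evaluation context and $F[N]$ returns, then $N$ returns.*

*Proof.* See Appendix C. ∎

Let $c:\mathsf{Pred}\to\mathsf{Nat}$ be a variable, let $T_1,\dots,T_4$ be the four $1$-standard trees, and let $\Omega$ be a pure divergent term. For $m\in\mathbb N$ and $\beta\in\{0,1\}$, define the pure terms
$$
\begin{aligned}
Q_0&=\lambda q.\,q\,0,\qquad\qquad Q_{m+1}=\lambda q.\,(\lambda v.\,q\,0)\,(c\,Q_m),\\
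\mathit{Test}_j&=\mathsf{if}\;c\,P_{T_j}=\#T_j\;\mathsf{then}\;()\;\mathsf{else}\;\Omega,\\
\mathit{Work}_m&=\mathit{Test}_1;\ \mathit{Test}_2;\ \mathit{Test}_3;\ \mathit{Test}_4;\ c\,Q_m,\\
G_{m,\beta}&=\lambda c.\,(\lambda v.\,\beta)\;\mathit{Work}_m .
\end{aligned}
$$
The term $G_{m,\beta}$ is a client of a counting function, and has size $O(m)$. The task is to compute the result of a client when it is supplied with a correct counting function. This can be done in PCF, by supplying the pure loop of Section 5. On $G_{m,\beta}$ the result is $\beta$.

**Theorem 6.2.**

1. *In $\mathsf D$, the program $\lambda G.\,G\,K_{\mathsf D}$ returns $\beta$ on $G_{m,\beta}$ in $O(m)$ steps.*
2. *Let $I$ be any closed source term of $\mathsf C_0$ such that $I\,G_{m,\beta}$ evaluates to $\beta$ for both values of $\beta$. Then both evaluations take at least $2^m$ steps.*

*Proof.* To learn $\beta$, the program must at some point supply a value that passes the four tests. Theorem 5.2 then applies to that value, and doubles the cost at each level of $Q_m$. Appendix C gives the details. ∎

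Part (2) concerns $\mathsf C_0$ only. We claim no exponential bound in the presence of exceptions or references.

### 6.2. A Speedup from Undelimited Control

Lemma 5.1 depends on answers being Booleans. Suppose instead that the answer to a query is a pair of a number and a function. Consider inputs of type $(\mathsf{Unit}\to\mathsf{Nat}\times(\mathsf{Nat}\to\mathsf{Nat}))\to\mathsf{Nat}$ of the form
$$H=\lambda x.\;N;\ \big(\lambda z.\,(\mathsf{snd}\,z)\,(h\,(\mathsf{fst}\,z))\big)\,(x\,()),\tag{6.1}$$
where $N$ and $h$ are closed, pure and terminating. The task is to compute
$$\Sigma_n(H)=\sum_{i<n}H\,(\lambda u.\,(i,\lambda y.y))=\sum_{i<n}h\,i,$$
which a pure loop can do.

Let $H_{m,j}$ be the instance in which $N$ is an idle loop of at least $m$ and at most $O(m)$ steps, and
$$h=\lambda i.\,\mathsf{if}\;i+1=j\;\mathsf{then}\;1\;\mathsf{else}\;0.$$

**Theorem 6.3.**

1. *A program of $\mathsf C_0$ computes $\Sigma_n$ on all inputs of the form (6.1), and takes $O(m+n)$ steps on $H_{m,j}$.*
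2. *Every source program of $\mathsf S$ that computes $\Sigma_n(H_{m,j})$ for all $j\le n$ takes at least $mn$ steps on $H_{m,0}$.*

*Proof.* The fast program hides the continuation of the query inside its own answer. See Appendix C. ∎

Taking $m=n$ gives a quadratic gap.

## 7. Conclusion

We have shown that reusable continuations do not suffice to accelerate generic search. The continuation of a query must also remain reachable after the query has been answered. A delimiter, a higher-order reference or a functional answer can keep it reachable, whereas $\mathsf{callcc}$, exceptions and first-order state cannot.

The closest work is [HLL20, HLL24]. The counting problem, $n$-standard predicates, timed decision trees and the leaf-changing argument all come from there, as does the fast algorithm. The case of Theorem 5.2 for $\mathsf S$ is close to their lower bounds, and we include it to complete the classification. The case of $\mathsf C$ and the separations of Section 6 are, to our knowledge, new. The comparison of language features by asymptotic cost goes back to Pippenger [Pip97], who studied mutation.

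Lemma 5.1 can be seen as an operational form of the *visibility* condition of game semantics. That condition is known to survive the addition of control [Lai97] and first-order state, and to fail for higher-order state [AHM98]. Jaber and Murawski [JM21] give trace models for these combinations in a call-by-value language. Those works characterise program equivalence rather than running time. The program of Theorem 6.3 resumes a continuation from within a function thrown to it, a device studied by Thielecke [Thi99] in connection with expressiveness.

The operators $\mathsf{shift}$ and $\mathsf{reset}$ are due to Danvy and Filinski [DF90]. Corollary 5.4 shows that the higher-order cell in Filinski's encoding [Fil94] cannot be replaced by first-order state without an asymptotic loss, however the solver is rewritten. Koppel, Scherer and Solar-Lezama [KSS18] implement delimited control with exceptions and state by replaying computations. By Theorem 5.2, adding $\mathsf{callcc}$ does not remove the need to replay as long as the state is first-order.

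It would be interesting to know whether a superpolynomial gap separates $\mathsf D$ from the whole of $\mathsf C$. Another natural case is call-by-need evaluation with $\mathsf{callcc}$, where memoised thunks form a restricted higher-order store and our invariant no longer applies.

## Appendix A. Upper Bounds and Correspondence

*Proof of Proposition 3.3.* Let $v_s$ be the number of leaves at or below $s$ with verdict $\mathsf{tt}$. We leave implicit the substitution of the solver's point for $q$.

For $K_{\mathsf D}$, let $J=\mathsf{if}\;\Box\;\mathsf{then}\;1\;\mathsf{else}\;0$. We show by induction on the subtree at $s$ that $E[\mathsf{reset}\,J[M_s]]$ reduces to $E[v_s]$, for every $E$. At a leaf this takes $c_s+2$ steps. At an inner node, $c_s+O(1)$ steps lead to
$$E[\mathsf{reset}\,(k\,\mathsf{tt}+k\,\mathsf{ff})],\qquad k=\lambda x.\,\mathsf{reset}\,J[F_s[x]].$$
Each $k\,b$ reduces in one step to $\mathsf{reset}\,J[M_{sb}]$. Two uses of the induction hypothesis, an addition and the removal of $\mathsf{reset}$ give $E[v_s]$.

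For $K_{\mathsf{CS}}$, let $E_0$ be the context in which $P\,W$ is evaluated. We show that if $r$ holds $U$, then $E_0[M_s]$ reduces to $E'[U\,v_s]$ for some $E'$. At a leaf this takes $c_s+O(1)$ steps. At an inner node the run proceeds as follows.

1. After $c_s+O(1)$ steps it reaches $E_0[M_{s\mathsf{tt}}]$, with $r$ holding
$$U_1=\lambda v.\;r:=(\lambda w.\,U\,(v+w));\ \mathsf{throw}\,\langle E_0[F_s]\rangle\,\mathsf{ff}.$$
2. By the induction hypothesis it reaches the call $U_1\,v_{s\mathsf{tt}}$.
3. After $O(1)$ further steps it reaches $E_0[M_{s\mathsf{ff}}]$, with $r$ holding $U_2=\lambda w.\,U\,(v_{s\mathsf{tt}}+w)$.
4. By the induction hypothesis it reaches the call $U_2\,v_{s\mathsf{ff}}$, which reduces to $U\,v_s$ in two steps.

At the root $U=\lambda v.\,\mathsf{throw}\,\langle E\rangle\,v$, so the run reaches $E[\#T]$.

For both solvers, each node $s$ contributes $c_s+O(1)$ steps, independently of $E$. ∎

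*Proof of Lemma 4.1.* Define a map $(\cdot)^\circ$ from the oracle calculus to ordinary terms by
$$\mathsf p^\circ=P,\qquad \mathsf{wait}^a_s(V,M)^\circ=F_s\{V^\circ/q\}[M^\circ].$$
It acts homomorphically elsewhere, including inside reified continuations and the store. It sends values to values and evaluation contexts to evaluation contexts. It commutes with substitution of closed values. By Definition 3.1(1), it sends a context without $\mathsf{try}$ frames to a context without $\mathsf{try}$ frames.

Consequently, an internal step is mapped to exactly one step by the same rule. For visits we have
$$(\mathsf p\,V)^\circ=M_\varepsilon\{V^\circ/q\},\qquad \mathsf{wait}^a_s(V,b)^\circ=M_{sb}\{V^\circ/q\}.$$
By Definition 3.1(3), a visit to a node $t$ is therefore mapped to exactly $c_t$ steps. So the oracle run is mapped to a reduction sequence from $\mathsf{halt}\,(K\,P)$, of the stated length.

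Suppose the oracle run is finite. It ends in $\mathsf{halt}\,v$, in a bare numeral, or in an uncaught exception. The image of its last term is irreducible and of the same kind, with the same $v$ in the first case.

Suppose the oracle run is infinite. A visit to an inner node is followed by an internal step, and a visit to a leaf decreases the number of occurrences of $\mathsf p$ and $\mathsf{wait}$ in the term. Hence there are infinitely many internal steps, and the image is infinite too.

The claim follows by determinism. ∎

## Appendix B. The Single Path Lemma

We define flat terms and stacks by mutual induction. A **flat term** is built from $\mathsf p$ and the term formers of $\mathsf{CS}$, where each reified continuation $\langle E\rangle$ is made from a stack. A **stack** is a list of frames, possibly including waiting frames and $\mathsf{halt}\,\Box$, all of whose component terms are flat. Thus $\mathsf{wait}$ occurs in a flat term only inside reified continuations.

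Substituting a closed flat value into a flat term gives a flat term. The substitution does not alter any reified continuation, since these are closed.

At a given moment of the run, call a stack $E$ **sound** if every decomposition $E=E_1[\mathsf{wait}^a_s(V,E_2)]$ satisfies:

- (i) $a$ occurs neither in $E_1$ nor in $V$, not even inside reified continuations;
- (ii) $s$ is the node last visited by $a$.

Soundness is preserved by removing innermost frames, and by adding innermost frames other than waiting frames.

*Proof of Lemma 5.1.* We show by induction along the run that every configuration satisfies the following invariant.

> The term has the form $E[N]$, with $E$ a stack and $N$ flat. The stack $E$ is sound, and so is every reified stack occurring at any depth in $E[N]$. The store holds only flat values without reified continuations.

This holds initially, since there are no labels.

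Consider a step. We may move frames other than waiting frames between $E$ and $N$ without affecting the invariant. So we may assume that $N$ is the redex, or $N=\mathsf{raise}\,V$, or $N$ is a Boolean and the innermost frame of $E$ is a waiting frame. There are three cases.

*Internal step.* The new term is $E'[N']$ with $N'$ flat. The stack $E'$ is either $E$, or an outer part of $E$ (for $\mathsf{raise}$), or a stack that was reified in $N$ (for $\mathsf{throw}$). Every reified stack in the new term either occurred in the old term or is $E$ itself (for $\mathsf{callcc}$). Reading the store introduces none. No node is visited, so all these stacks remain sound.

The condition on the store is also preserved. In $\mathsf C$, a stored value has a data type and so contains no reified continuation. In $\mathsf S$, no reified continuation ever exists.

*Call.* The step is $E[\mathsf p\,V]\to E[\mathsf{enter}^a_\varepsilon(V)]$ with $a$ new. At most one waiting frame is added, and it is innermost. It satisfies (i) because $a$ is new, and (ii) by construction. The conditions on all other waiting frames are unchanged.

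*Answer.* The step is $E_1[\mathsf{wait}^a_s(V,b)]\to E_1[\mathsf{enter}^a_{sb}(V)]$. By (i), the label $a$ occurs neither in $E_1$ nor in $V$. Hence the only frame labelled $a$ in the new term is the one in $\mathsf{enter}^a_{sb}(V)$, if there is one. That frame satisfies (i) and (ii). Every other waiting frame carries another label and was already present, so its conditions are unchanged.

This proves the invariant. In the last case, (ii) shows that the visited node $sb$ is a successor of the node last visited by $a$. Each label is introduced by exactly one call, which visits $\varepsilon$. The lemma follows. ∎

## Appendix C. Proofs of the Separations

*Proof of Lemma 6.1.* (1) The replacement preserves values and evaluation contexts, and commutes with substitution. It therefore preserves pure steps and the rules for $\mathsf{callcc}$ and $\mathsf{throw}$. None of these steps uses the store.

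(2) Suppose $N$ does not return. Then the run from $\mathsf{halt}\,N$ is infinite or ends in a bare numeral. By (1) with $E=\mathsf{halt}\,F[\Box]$, the same holds for the run from $\mathsf{halt}\,F[N]$. So $F[N]$ does not return. ∎

*Proof of Theorem 6.2.* Let $T_{\mathrm{id}}$ be the $1$-standard tree whose verdict equals the answer to its query. For a solver $K$, write $Q^K_m$ for $Q_m\{K/c\}$. The predicate $Q^K_0$ realises $T_{\mathrm{id}}$ with $F_\varepsilon=\Box$, root cost $1$ and leaf costs $0$. The definition of $Q_{m+1}$ gives the following.

> $(*)$ Suppose that $E[K\,Q^K_m]\to^{t_m}E[1]$ for every $E$, without touching the store. Then $Q^K_{m+1}$ realises $T_{\mathrm{id}}$ with root cost $t_m+2$ and leaf costs $0$.

(1) Take $K=K_{\mathsf D}$. By Proposition 3.3 and $(*)$, we have $t_0=O(1)$ and $t_{m+1}=t_m+O(1)$. The four tests succeed in $O(1)$ steps. The total is $O(m)$.

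(2) *Step 1: some instance of $\mathit{Work}_m$ returns.* Mark the abstraction $\lambda v.\beta$ in $G_{m,\beta}$. Whenever a copy of $G_{m,\beta}$ is applied, give the resulting marked abstraction a new label. Marks and labels are inherited by copies and do not affect reduction.

Until a marked abstraction is applied, the runs for $\beta=0$ and $\beta=1$ agree step by step, apart from the bodies of the marked abstractions. The two results differ, so a marked abstraction is eventually applied. Consider the first such step, and let $a$ be the label involved. This label was created by an earlier step
$$E[G_{m,\beta}\,K]\to E[(\lambda^a v.\beta)\,N],\qquad N=\mathit{Work}_m\{K/c\}.$$
Here $K$ is a closed value of $\mathsf C_0$, possibly containing reified continuations. The label $a$ occurs neither in $E$ nor in $N$.

By Lemma 6.1(1), the run continues as the image of the run from $\mathsf{halt}\,N$, with $E[(\lambda^a v.\beta)\,\Box]$ in place of $\mathsf{halt}\,\Box$. In this image, $a$ occurs only in the images of $\mathsf{halt}$ frames. The abstraction labelled $a$ can therefore be applied only once the run from $\mathsf{halt}\,N$ has reached a term $\mathsf{halt}\,v$. So $N$ returns, in no more steps than either evaluation of $I$ takes.

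*Step 2: $K$ counts correctly.* The term $N$ has the form $F[K\,P_{T_1}]$. By Lemma 6.1(2), $K\,P_{T_1}$ returns some numeral. By Lemma 6.1(1), this numeral is $\#T_1$, since otherwise $N$ would diverge. Repeating the argument for the other three tests shows that $K$ solves counting on $1$-standard trees. After the tests, the run from $\mathsf{halt}\,N$ reaches $\mathsf{halt}\,(K\,Q^K_m)$.

*Step 3: the cost doubles.* We show by induction on $j$ that $K\,Q^K_j$ returns $1$ in some number $t_j\ge2^j$ of steps. Both leaves of $T_{\mathrm{id}}$ are critical for counting. For $j=0$, Theorem 5.2 gives the result $1$ and $t_0\geq4$. If the claim holds for $j$, then Lemma 6.1(1) supplies the hypothesis of $(*)$. By Theorem 5.2, $K\,Q^K_{j+1}$ returns $1$ in $t_{j+1}\ge2(t_j+3)$ steps.

Hence both evaluations of $I$ take at least $t_m\geq2^m$ steps. ∎

*Proof of Theorem 6.3.* (1) With pattern matching on pairs as an abbreviation, take
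$$\lambda H.\,\mathsf{callcc}\,\big(\lambda o.\;H\,(\lambda u.\,\mathsf{callcc}\,(\lambda k.\,\mathsf{throw}\,o\,(L\,(0,0))))\big),$$
where
$$L=\mathsf{rec}\,f\,(i,t).\;\mathsf{if}\;i=n\;\mathsf{then}\;\mathsf{throw}\,o\,t\;\mathsf{else}\;\mathsf{throw}\,k\,\big(i,\ \lambda y.\,f\,(i+1,t+y)\big).$$
The term $N$ of (6.1) is evaluated once, before $k$ is captured. For $i<n$, the call $L\,(i,t)$ resumes $k$, which evaluates $h\,i$ and passes the result to the second component of the answer. This leads to $L\,(i+1,t+h\,i)$ in $O(1)$ steps beyond those of $h\,i$. When $i=n$, the sum is thrown to $o$. On $H_{m,j}$ the total is $O(m+n)$.

(2) Mark the abstraction $\lambda z.\,(\mathsf{snd}\,z)\,(h\,(\mathsf{fst}\,z))$ in $H_{m,j}$. The parameter $j$ occurs only inside it. When it is applied to a pair $(i,g)$, a fixed number of pure steps lead to $g\,1$ if $i+1=j$, and to $g\,0$ otherwise.

Consider the run on $H_{m,0}$. Suppose that, for some $i<n$, no marked abstraction is ever applied to a pair with first component $i$. Then the run on $H_{m,i+1}$ agrees with it step by step, apart from the value of $j$, and gives the same result. But $\Sigma_n(H_{m,0})=0$ and $\Sigma_n(H_{m,i+1})=1$. So marked abstractions are applied at least $n$ times.

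A marked abstraction enters the current context, as a frame, only when a call of $H_{m,0}$ finishes its idle loop. Applying the abstraction removes that frame, and no rule of $\mathsf S$ copies a frame of the current context. Hence at least $n$ idle loops are completed. Each runs without interruption for at least $m$ steps, so the run has at least $mn$ steps. ∎
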